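\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ug}{\mathbf{u}}
\newcommand{\vg}{\mathbf{v}}
\newcommand{\wg}{\mathbf{w}}
\newcommand{\opt}{\mathbf{O}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Adaptation in a heterogeneous environment:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Alfaro, Hamel, Patout and Roques on the well-posedness of a nonlocal system modelling mutation, selection and migration between $H$ hosts. Once the unknown is truncated between zero and an exponential barrier, the whole reaction term, including the unbounded fitness, is a bounded source for the heat equation. A global solution then comes from the Arzel\`a--Ascoli theorem, and uniqueness from a multiplicative comparison between two solutions. No theory of parabolic systems with unbounded coefficients, no contraction estimate and no continuation argument is needed.
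\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In \cite{AHPR}, Alfaro, Hamel, Patout and Roques studied how the persistence of a pathogen depends on the number $H\ge2$ of hosts among which it circulates. In their model, the density $u_i(t,\x)$ of the phenotype $\x\in\R^n$ in the host $i$ obeys
\begin{equation}\label{sys}
\p_tu_i=\frac{\mu^2}{2}\Delta u_i+\big(r_i(\x)-N_i(t)\big)\,u_i+\frac{\delta}{H-1}\sum_{k=1}^H(u_k-u_i),\quad 1\le i\le H,
\end{equation}
in $(0,+\infty)\times\R^n$, where the fitnesses and the population sizes are
$$r_i(\x):=\rmax-\frac{\alpha}{2}\,\|\x-\opt_i\|^2,\qquad N_i(t):=\int_{\R^n}u_i(t,\y)\,\md\y.$$
The positive constants $\mu$, $\alpha$ and $\delta$ measure mutation, selection and migration. The maximal fitness $\rmax\in\R$ and the optima $\opt_i\in\R^n$ are arbitrary.

When there is a single nonlocal term, multiplying the unknown by a suitable function of time makes such a problem linear. This was used by Alfaro and Carles \cite{AC} for the replicator-mutator equation, and by Hamel, Lavigne and Roques \cite{HLR} for two hosts with symmetric initial data, in which case $N_1=N_2$. It also works for several populations which interact only through their sizes \cite{DBR}. In \eqref{sys}, however, each host calls for its own factor, and the ratios of these factors reappear in the migration terms. Well-posedness for all $H\ge2$ and without symmetry was obtained in \cite[Theorem~2.1]{AHPR}, by a contraction argument built on Besala's theory of linear parabolic systems with unbounded coefficients \cite{Bes}. We know of no other proof of that theorem.

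Our goal is to prove it using only the heat kernel and an elementary maximum principle. The theorem is recalled in Section~\ref{sec:results}, together with two slightly stronger statements which imply it. In Section~\ref{sec:discussion}, we compare the argument with the original one and give the sources of its ingredients. Section~\ref{sec:proofs} contains the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence and uniqueness results}\label{sec:results}

\subsection{The Cauchy problem}

We write $Q:=[0,+\infty)\times\R^n$ and $Q_T:=[0,T]\times\R^n$. A scalar or vector-valued function is called \emph{classical} if it is continuous in $Q$ and of class $C^{1;2}_{t;\x}$ in $(0,+\infty)\times\R^n$. The initial condition $\ug^0=(u_1^0,\ldots,u_H^0)$ is assumed to satisfy, for some $K>0$ and $\theta>0$,
\begin{equation}\label{data}
u_i^0\in C(\R^n),\qquad 0\le u_i^0(\x)\le K\,e^{-\theta\|\x\|}\ \hbox{ in }\R^n,\qquad 1\le i\le H.
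\end{equation}

\begin{theorem}[Well-posedness, {\cite[Theorem~2.1]{AHPR}}]\label{thm}
Under assumption \eqref{data}, system \eqref{sys} has exactly one classical solution $\ug=(u_1,\ldots,u_H)$ with $\ug(0,\cdot)=\ug^0$ and
\begin{equation}\label{bound}
0\le u_i(t,\x)\le K\,e^{(\rmax+1)t-\min(\theta,1/\mu)\|\x\|}\ \hbox{ in }Q,\qquad 1\le i\le H.
\end{equation}
Its population sizes $N_i$ are locally Lipschitz-continuous in $[0,+\infty)$.
\end{theorem}

\subsection{Two sharper statements}

We treat existence and uniqueness independently of each other.

\begin{proposition}[Existence]\label{prop:ex}
Under assumption \eqref{data}, system \eqref{sys} has a classical solution $\ug$ with $\ug(0,\cdot)=\ug^0$ such that, for $1\le i\le H$, one has $N_i\in C^1([0,+\infty))$ and
\begin{equation}\label{sharp}
0\le u_i(t,\x)\le K\,e^{(\rmax+\mu^2\theta^2/2)t-\theta\|\x\|}\ \hbox{ in }Q.
\end{equation}
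\end{proposition}

\begin{proposition}[Uniqueness]\label{prop:un}
Let $\ug$ and $\tilde\ug$ be nonnegative classical solutions of \eqref{sys}, bounded in each $Q_T$, whose population sizes $N_i$ and $\tilde N_i$ are finite and continuous in $[0,+\infty)$. If $\ug(0,\cdot)=\tilde\ug(0,\cdot)$, then $\ug=\tilde\ug$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}\label{sec:discussion}

The proof in \cite{AHPR} freezes the sizes $N_i$ and solves the resulting linear system by means of \cite{Bes}. For this the frozen sizes are taken H\"older-continuous, so the fixed point is sought in a metric which combines a weighted uniform norm of the densities with a H\"older norm of their integrals. Controlling the latter requires decay estimates for the gradients. Contraction is then proved for both norms, on a time interval which shrinks as $K$ grows. Lastly, the local solutions are glued along a sequence of times which is shown to diverge.

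These steps become unnecessary if the expected bound is written into the equation from the start. After the unknown is truncated between $0$ and an exponentially decaying barrier, the reaction term is bounded on each $Q_T$, independently of the unknown. One operation thus deals with the unbounded fitness, the integral over $\R^n$ and the quadratic nonlinearity. The only linear equation left to solve is the heat equation, and the construction is global in time. The truncation is inactive because the reaction term has the right sign at both ends of the interval. The regularity of the $N_i$ no longer has to be propagated: it is read off at the end from Fubini's theorem. As for uniqueness, \eqref{sys} has no comparison principle, but one solution lies below another once it is multiplied by $\exp(-\int_0^t\max_i|N_i-\tilde N_i|)$, and this suffices. What we give up is the rate of convergence of the approximations that a contraction would provide.

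The individual tools are classical, and our contribution is to combine them for \eqref{sys}. The barrier, a minimum of exponentials $e^{ct-\theta\xi\cdot\x}$ over unit vectors $\xi$, is taken from \cite{AHPR}. Truncating the nonlinearity and checking signs afterwards belongs to the method of sub- and supersolutions and of invariant sets, see \cite{Ama,Wei}. Approximation by a small delay is due to Tonelli \cite{Ton}; see \cite{Top} for a use in parabolic functional equations. The multiplicative comparison is a version, with inequalities, of the change of unknown in \cite{AC,HLR}. The two lemmas of Section~\ref{sec:heat} are textbook material \cite{Fri,PW}, and we prove them only for completeness.

Little of the specific model is used. The proofs apply unchanged to any locally Lipschitz-continuous fitnesses $r_i\le\rmax$ with $|r_i|$ of at most polynomial growth, and to any migration terms $\sum_k\delta_{ik}(u_k-u_i)$ with constant rates $\delta_{ik}\ge0$.

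%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the main results}\label{sec:proofs}

Section~\ref{sec:heat} recalls two facts on the operator $L:=\p_t-(\mu^2/2)\Delta$, in which the model plays no role. The results of Section~\ref{sec:results} are proved in Section~\ref{sec:main}. Constants denoted $C$ or $C_T$ may change from line to line.

\subsection{Two standard facts on the heat operator}\label{sec:heat}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $w_1,\ldots,w_H$ be classical, bounded above in each $Q_T$, and nonpositive at $t=0$. Assume that, for each $i$, one has $Lw_i\le0$ at the points of $(0,+\infty)\times\R^n$ where $w_i=\max_kw_k>0$. Then $w_i\le0$ in $Q$ for all $i$.
\end{lemma}

\begin{proof}
The function $\psi:=\|\x\|^2+(n\mu^2+1)t$ satisfies $L\psi=1$. If the conclusion fails then, for some $T>0$ and $\eps>0$, the map $(i,t,\x)\mapsto(w_i-\eps\psi)(t,\x)$ reaches a positive maximum over $\{1,\ldots,H\}\times Q_T$. At a maximum point, $t>0$, $w_i=\max_kw_k>0$ and $L(w_i-\eps\psi)\ge0$. Thus $Lw_i\ge\eps$ there, a contradiction.
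\end{proof}

Let $\Gamma_t(\x):=(2\pi\mu^2t)^{-n/2}e^{-\|\x\|^2/(2\mu^2t)}$ be the heat kernel. It has unit integral and, by scaling, $\|\nabla\Gamma_t\|_{L^1(\R^n)}=Ct^{-1/2}$. We set
$$Jg(t,\cdot):=\int_0^t\Gamma_{t-s}*g(s,\cdot)\,\md s\ \hbox{ for }t>0,\qquad Jg(t,\cdot):=0\ \hbox{ for }t\le0.$$

\begin{lemma}[Heat potentials]\label{lem:heat}
(i) If $g$ is continuous and bounded in $Q_T$, then $Jg$ has, in $(-\infty,T]\times\R^n$, a bound, a modulus of continuity and a Lipschitz constant in $\x$ which depend only on $n$, $\mu$, $T$ and an upper bound for $|g|$.

\noindent(ii) Let $g$ be continuous in $Q$ and bounded in each $Q_T$. Assume that, for all $T,R>0$, there is $C$ such that
\begin{equation}\label{lip}
|g(t,\x-\y)-g(t,\x)|\le C\,t^{-1/2}\,\|\y\|\quad\hbox{for }0<t\le T,\ \|\x\|\le R,\ \|\y\|\le1.
\end{equation}
Then $Jg$ is classical and $LJg=g$.
\end{lemma}

\begin{proof}
$(i)$ For $t\le T$, $Jg$ is the convolution in $\R^{1+n}$ of the bounded function $g\,\mathbf 1_{Q_T}$ with $G(t,\x):=\Gamma_t(\x)\mathbf 1_{(0,T)}(t)$. The three claims hold because $G$ is integrable, translations are continuous in $L^1(\R^{1+n})$, and $\nabla_\x G$ is integrable.

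\smallskip
\noindent$(ii)$ For $\eps>0$, the function $w_\eps(t,\cdot):=\Gamma_\eps*Jg(t,\cdot)=\int_0^t\Gamma_{t-s+\eps}*g(s,\cdot)\,\md s$ is classical, with $Lw_\eps(t,\cdot)=\Gamma_\eps*g(t,\cdot)$. Hence $w_\eps\to Jg$ and $Lw_\eps\to g$ locally uniformly as $\eps\to0$. Let $D^2$ be any second-order derivative in $\x$. The kernel $k_\tau:=\p_\tau D^2\Gamma_\tau$ has zero integral, and $\int_{\R^n}\|\y\|\,|k_\tau(\y)|\,\md\y=C\tau^{-3/2}$ by scaling. As $g$ is bounded in $Q_T$, \eqref{lip} extends to all $\y\in\R^n$. Thus, for $0<t\le T$ and $\|\x\|\le R$,
\begin{align*}
|\p_\eps D^2w_\eps(t,\x)|&=\Big|\int_0^t\!\!\int_{\R^n}k_{t-s+\eps}(\y)\,\big(g(s,\x-\y)-g(s,\x)\big)\,\md\y\,\md s\Big|\\
&\le C\int_0^t\frac{\md s}{s^{1/2}(t-s+\eps)^{3/2}}=\frac{2C\sqrt t}{(t+\eps)\sqrt\eps}\le\frac{2C}{\sqrt{t\eps}}.
\end{align*}
This is integrable at $\eps=0$, so $D^2w_\eps$ converges locally uniformly in $(0,+\infty)\times\R^n$. So do $\nabla w_\eps$, by Taylor's formula, and $\p_tw_\eps=Lw_\eps+(\mu^2/2)\Delta w_\eps$. The conclusion follows.
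\end{proof}

\subsection{Proofs of Propositions~\ref{prop:ex}-\ref{prop:un} and Theorem~\ref{thm}}\label{sec:main}

For $\z\in\R^H$, put $(M\z)_i:=\frac{\delta}{H-1}\sum_k(z_k-z_i)$, so that
\begin{equation}\label{sign}
(M\z)_i\le0\ \hbox{ if }z_i=\max_kz_k,\qquad(M\z)_i\ge0\ \hbox{ if }z_i=\min_kz_k.
\end{equation}
With $\vg:=e^{-\rmax t}\ug$ and $V_i:=\rmax-r_i\ge0$, system \eqref{sys} is equivalent to
\begin{equation}\label{sysv}
Lv_i=F_i[\vg]:=(M\vg)_i-\Big(V_i(\x)+e^{\rmax t}\int_{\R^n}v_i(t,\y)\,\md\y\Big)\,v_i,\quad1\le i\le H.
\end{equation}

\begin{proof}[Proof of Proposition~$\ref{prop:ex}$]
For each unit vector $\xi\in\R^n$, the function $b_\xi:=Ke^{\mu^2\theta^2t/2-\theta\xi\cdot\x}$ solves $Lb_\xi=0$. We define the barrier $b$, and the truncation $\hat\vg$ of any $\vg\in C(Q,\R^H)$, by
$$b:=\min_{\|\xi\|=1}b_\xi=K\,e^{\mu^2\theta^2t/2-\theta\|\x\|},\qquad\hat v_i:=\min\big(\max(v_i,0),b\big).$$
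Since $0\le\hat v_i\le b$ and $V_i$ grows polynomially, $F_i[\hat\vg]$ is continuous (by dominated convergence) and
\begin{equation}\label{key}
|F_i[\hat\vg]|\le C_T\,e^{-\theta\|\x\|/2}\ \hbox{ in }Q_T,\quad\hbox{with $C_T$ independent of $\vg$.}
\end{equation}
Let also $h_i(t,\cdot):=\Gamma_t*u_i^0$, with $h_i(0,\cdot):=u_i^0$. This function is classical, with $Lh_i=0$, $|h_i|\le K$ and $\|\nabla h_i\|\le Ct^{-1/2}$.

\medskip
\noindent\emph{Step 1: a global solution of the truncated problem.} For each integer $m\ge1$, define $\vg^m\in C(Q,\R^H)$ by
$$v_i^m(t,\x)=h_i(t,\x)+\big(JF_i[\hat\vg^m]\big)(t-1/m,\x).$$
The right-hand side only involves $\vg^m$ up to time $t-1/m$, so this formula determines $\vg^m$ successively in $Q_{1/m}$, $Q_{2/m}$, and so on. By \eqref{key} and Lemma~\ref{lem:heat}~$(i)$, the functions $JF_i[\hat\vg^m]$ are uniformly bounded and equicontinuous in each $(-\infty,T]\times\R^n$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\vg^m)$ converges locally uniformly in $Q$ to some $\vg$. Along it, dominated convergence gives $F_i[\hat\vg^m]\to F_i[\hat\vg]$ and then $JF_i[\hat\vg^m]\to JF_i[\hat\vg]$, pointwise. The delay disappears in the limit by equicontinuity, whence
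\begin{equation}\label{duhamel}
v_i=h_i+JF_i[\hat\vg]\ \hbox{ in }Q.
\end{equation}
By Lemma~\ref{lem:heat}~$(i)$ again, $\vg$ is bounded in $Q_T$, and $\vg(t,\cdot)$ has Lipschitz constant at most $C_Tt^{-1/2}$ for $0<t\le T$. The same is true of $b$, hence of $\hat\vg$. As $V_i$ is locally Lipschitz-continuous, $F_i[\hat\vg]$ satisfies \eqref{lip}. By Lemma~\ref{lem:heat}~$(ii)$, $\vg$ is classical, with $Lv_i=F_i[\hat\vg]$ and $\vg(0,\cdot)=\ug^0$.

\medskip
\noindent\emph{Step 2: the truncation is inactive.} Fix a unit vector $\xi$. By \eqref{sign},
$$\begin{array}{lll}
\hbox{where }v_i<0: & \hat v_i=0=\min_k\hat v_k, & \hbox{so that }\ L(-v_i)=-(M\hat\vg)_i\le0;\vspace{4pt}\\
\hbox{where }v_i>b_\xi: & \hat v_i=b=\max_k\hat v_k, & \hbox{so that }\ L(v_i-b_\xi)\le(M\hat\vg)_i\le0.
\end{array}$$
The families $(-v_i)$ and $(v_i-b_\xi)$ are bounded above in each $Q_T$, and nonpositive at $t=0$ by \eqref{data}. Lemma~\ref{lem:max} gives $0\le v_i\le b_\xi$ and, $\xi$ being arbitrary, $0\le v_i\le b$. Thus $\hat\vg=\vg$, and $\ug:=e^{\rmax t}\vg$ satisfies \eqref{sys} and \eqref{sharp}.

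Finally, integrating \eqref{duhamel} over $\R^n$ with Fubini's theorem, we get
$$e^{-\rmax t}N_i(t)=N_i(0)+\int_0^t\!\!\int_{\R^n}F_i[\vg](s,\y)\,\md\y\,\md s.$$
The inner integral is continuous in $s\ge0$ by \eqref{key}, so $N_i\in C^1([0,+\infty))$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:un}$]
Let $\vg$ and $\tilde\vg$ be the corresponding solutions of \eqref{sysv}, and set
$$A(t):=\int_0^t\max_{1\le k\le H}|N_k(s)-\tilde N_k(s)|\,\md s,\qquad\wg:=e^{-A}\vg-\tilde\vg.$$
The function $\wg$ is classical, is bounded in each $Q_T$, vanishes at $t=0$, and satisfies
$$Lw_i=(M\wg)_i-(V_i+\tilde N_i)\,w_i-(A'+N_i-\tilde N_i)\,e^{-A}v_i.$$
Since $A'\ge\tilde N_i-N_i$, it follows from \eqref{sign} that $Lw_i\le0$ wherever $w_i=\max_kw_k>0$. Lemma~\ref{lem:max}, and the same argument with the two solutions exchanged, yield
\begin{equation}\label{comp}
e^{-A}u_i\le\tilde u_i\quad\hbox{and}\quad e^{-A}\tilde u_i\le u_i\quad\hbox{in }Q.
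\end{equation}
Integrating over $\R^n$, we find $|N_i-\tilde N_i|\le(1-e^{-A})\max(N_i,\tilde N_i)\le C_TA$ in $[0,T]$. Thus $0\le A'\le C_TA$ in each $[0,T]$, with $A(0)=0$. Hence $A\equiv0$, and \eqref{comp} becomes $\ug=\tilde\ug$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm}$]
Assumption \eqref{data} still holds when $\theta$ is replaced by $\min(\theta,1/\mu)$. For this exponent, \eqref{sharp} implies \eqref{bound}, so Proposition~\ref{prop:ex} provides a solution with all the required properties. Any classical solution satisfying \eqref{bound} is nonnegative, is bounded in each $Q_T$, and has continuous population sizes by dominated convergence. Uniqueness therefore follows from Proposition~\ref{prop:un}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AC} M.~Alfaro and R.~Carles. Replicator-mutator equations with quadratic fitness. \emph{Proc. Amer. Math. Soc.}, 145:5315--5327, 2017. arXiv:1611.06119.

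\bibitem{AHPR} M.~Alfaro, F.~Hamel, F.~Patout, and L.~Roques. Adaptation in a heterogeneous environment II: To be three or not to be. arXiv:2210.01681, 2022.

\bibitem{Ama} H.~Amann. Invariant sets and existence theorems for semilinear parabolic and elliptic systems. \emph{J. Math. Anal. Appl.}, 65:432--467, 1978.

\bibitem{Bes} P.~Besala. Fundamental solution and Cauchy problem for a parabolic system with unbounded coefficients. \emph{J. Differential Equations}, 33:26--38, 1979.

\bibitem{DBR} M.~H. Duong, N.~Balabanova, and B.~van Rensburg. Global dynamics of trait-structured generalised Lotka-Volterra systems with trait-independent interactions. arXiv:2607.25573, 2026.

\bibitem{Fri} A.~Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{HLR} F.~Hamel, F.~Lavigne, and L.~Roques. Adaptation in a heterogeneous environment. I: Persistence versus extinction. arXiv:2005.09869, 2020.

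\bibitem{PW} M.~H. Protter and H.~F. Weinberger. \emph{Maximum Principles in Differential Equations}. Prentice-Hall, 1967.

\bibitem{Ton} L.~Tonelli. Sulle equazioni funzionali del tipo di Volterra. \emph{Bull. Calcutta Math. Soc.}, 20:31--48, 1928.

\bibitem{Top} K.~A. Topolski. On the Tonelli method for the degenerate parabolic Cauchy problem with functional argument. \emph{Opuscula Math.}, 34:425--441, 2014.

\bibitem{Wei} H.~F. Weinberger. Invariant sets for weakly coupled parabolic and elliptic systems. \emph{Rend. Mat. (6)}, 8:295--310, 1975.

\end{thebibliography}

\end{document}
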